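\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\indep}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\newpar}{\par\vspace{0.3cm}\noindent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{Necessary and sufficient conditions for mechanistic interference
between categorical and continuous variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Summary}\end{center}

\noindent{\small We determine exactly when the risks of a binary
response imply that one causal factor interferes with another, in the
sense of Berzuini and Dawid. Their sufficient condition assumes deep
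determinism, monotonic effects, independent factors and an
``insensitivity'' property. We remove the last two assumptions, give a
condition that is both necessary and sufficient, and find the least
proportion of contexts in which interference must occur. The factors may
be discrete or continuous, with any joint distribution. Given the whole
risk surface, we also find the sharp lower bounds for weak coaction and
for two-way interference within a single context. For categorical factors
we then remove monotonicity, from one factor or from both. For
dichotomized data we obtain the best possible form of the original test.
Every bound is attained by a model that we construct.}

\section{Introduction}

Suppose that a binary response $Y$ is determined by two causal factors,
$A$ and $B$, together with a set $V$ of context variables, so that
\begin{equation}\label{eq:f}
Y=f(A,B,V)
\end{equation}
for an unknown function $f$. Berzuini and Dawid \cite{BD} call this
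\emph{deep determinism}. They say that $B$ \emph{interferes} with $A$ if
there is a context in which $A$ matters, and yet some setting of $B$ rules
out $Y=1$ at every level of $A$. Contexts are not fully observed, so
interference has to be inferred from risks.

\newpar Their main result \cite[Theorem 6.1]{BD} splits each factor at a
threshold and uses the four resulting risks $R_{ij}$. It concludes that
$B$ interferes with $A$ from the inequality
\begin{equation}\label{eq:excess}
R_{11}-R_{10}-R_{01}>0 .
\end{equation}
Besides conditions that exclude confounding, it assumes that both effects
are monotonic, that $A$ and $B$ are independent, and that $A$ is
\emph{insensitive} above its threshold. Insensitivity forces the risk to
be flat in $A$ above the threshold. It therefore fails for every
continuous factor with a strictly increasing dose--response curve.
Moreover, when \eqref{eq:excess} fails, the theorem leaves open whether
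another test would have succeeded.

\newpar We settle this question. Let $r(a,b)$ be the risk at levels
$(a,b)$, let $r(a_+,b)=\sup_a r(a,b)$, and let both effects be
non-decreasing. We show that $r$ implies interference of $B$ with $A$
\emph{if and only if}
\begin{equation}\label{eq:iff}
r(a_+,b')-r(a_+,b)-r(a,b')+r(a,b)>0
\qquad\text{for some $a$ and some $b<b'$.}
\end{equation}
The least possible probability of interference is the supremum of sums of
these contrasts over non-overlapping intervals of $B$. If the levels $a$
are required to descend as the intervals ascend through the range of $B$,
the same supremum gives the least probability that each factor interferes
with the other in one and the same context.

Sections~\ref{sec:def}--\ref{sec:core} set out the framework, and
Section~\ref{sec:test} proves the main theorem. Section~\ref{sec:obs}
treats observational data, including the case where many configurations of
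$(A,B)$ never occur. Section~\ref{sec:dich} returns to dichotomized data
and sharpens \eqref{eq:excess}. Section~\ref{sec:nonmon} dispenses with
monotonicity. Examples and a comparison with earlier work follow.

\section{Interference and coaction}\label{sec:def}

Write $\cA,\cB\subseteq\mathbb{R}$ for the ranges of $A$ and $B$. When the
context is fixed we abbreviate $f(a,b,v)$ to $f(a,b)$. Each definition
below also applies with $A$ and $B$ exchanged.

\begin{definition}{\bf (Interference)}
In a given context, $A$ is \emph{relevant} if $f(a,b)\ne f(a',b)$ for some
$a,a',b$, and $B$ \emph{blocks} if there is a level $\hat b$ with
$f(a,\hat b)=0$ for all $a$. If $A$ is relevant and $B$ blocks, then $B$
\emph{interferes with} $A$ in that context.
\end{definition}

\begin{definition}{\bf (Coaction)}
A context shows \emph{weak coaction} if at least one factor interferes
with the other in it, and \emph{mutual interference} if both do. The
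factors \emph{strongly coact} if each interferes with the other in some
context.
\end{definition}

\noindent Interference and weak and strong coaction are as defined in
\cite{BD}. Mutual interference asks for more than strong coaction, which
allows the two directions to occur in different contexts.

\begin{lemma}\label{lem:basic}
A context is free of weak coaction if and only if one of the factors is
irrelevant or neither factor blocks. It shows mutual interference if and
only if both factors block and $f\not\equiv0$.
\end{lemma}

\begin{proof}
A factor that blocks is relevant unless $f\equiv0$. This gives the second
statement. It also shows that an irrelevant factor cannot interfere with
the other, while by definition it cannot be interfered with. If both
factors are relevant, interference is the same as blocking.
\end{proof}

\section{Monotonicity}\label{sec:mon}

\begin{definition}
The effect of $A$ is \emph{non-decreasing} if $f(a,b,v)\le f(a',b,v)$
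whenever $a\le a'$, for all $b$ and $v$.
\end{definition}

\noindent A non-increasing effect is reduced to this case by reversing the
order of the levels.

A range need not have end points. We therefore give each factor whose
effect is assumed non-decreasing two \emph{limit levels}, below and above
its range. They are written $a_-,a_+$ for $A$ and $b_-,b_+$ for $B$.
Non-decreasing functions are extended first to the upper limit levels, by
suprema, and then to the lower ones, by infima. For example,
\[
f(a_+,b)=\sup_a f(a,b),\qquad f(a_+,b_-)=\inf_b\sup_a f(a,b).
\]
The extension is again non-decreasing. If a range has a least or greatest
element, the corresponding limit level duplicates it and may be identified
with it. When both effects are non-decreasing, $B$ blocks exactly when
$f(a_+,b_-)=0$, and $A$ blocks exactly when $f(a_-,b_+)=0$.

\section{The core conditions}\label{sec:core}

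Split $V$ into an observed part $C$ and an unobserved part $U$. Let
$\sigma$ indicate the regime, observational or interventional, that
generates $(A,B)$. The core conditions of \cite{BD} are:
\begin{enumerate}
\item $Y=f(A,B,C,U)$, with the same $f$ in every regime;
\item $Y\indep\sigma\mid(A,B,C,U)$;
\item $U\indep(A,B,\sigma)\mid C$;
\item $A\indep B\mid(C,\sigma)$.
\end{enumerate}
We assume Conditions 1--3 throughout. Condition 4 is used only in
Section~\ref{sec:dich}. We work within a stratum $C=c$ and omit $c$ from
the notation.

A \emph{model} consists of a distribution for $U$ and a binary function
$f(a,b,u)$, measurable in $u$. Its \emph{risk surface} is
\[
r(a,b)=\E f(a,b,U).
\]
By Conditions 1--3, this is the probability of $Y=1$ when $(A,B)$ is set
to $(a,b)$, and it is a version of the observational regression
$P(Y=1\mid A=a,B=b)$. Conversely, drawing $(A,B)$ independently of $U$ in
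any model satisfies Conditions 1--3.

\begin{definition}{\bf (Sharp bound)}
A number $L$ is the \emph{sharp bound} for a property of contexts, over a
class of models, if
\begin{enumerate}
\item[(i)] in every model of the class, the property holds throughout some
event of probability at least $L$;
\item[(ii)] in some model of the class, the property is confined to an
event of probability at most $L$.
\end{enumerate}
\end{definition}

\noindent Thus $L$ is the minimum probability of the property; the wording
avoids assuming that the property is measurable. If $L=0$, we may delete a
null set in (ii) and obtain a model in which the property never occurs.
Hence \emph{$L>0$ is necessary and sufficient for the property to occur in
every model of the class}.

Unless stated otherwise, the class consists of all models with a given
risk surface and given monotonicity assumptions. We write $L_B$ for the
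sharp bound for ``$B$ interferes with $A$'', $L_A$ for the reverse
direction, $L_W$ for weak coaction and $L_M$ for mutual interference.
Strong coaction is implied exactly when $L_A>0$ and $L_B>0$.

\begin{lemma}\label{lem:limit}
Suppose that each factor either has a non-decreasing effect or has a
finite range. Sharp bounds for the risk surface extended to the limit
levels are also sharp bounds for the original surface.
\end{lemma}

\begin{proof}
The suprema and infima can be taken along monotone sequences. So the
extension of a model for $r$ is a model for the extended $r$, and
relevance and blocking are unchanged in every context. This transfers (i).

For (ii), take a model for the extended $r$ and restrict it to
$\cA\times\cB$. Suppose that $A$ has limit levels. For each $b\in\cB$ we
have $f(a_+,b)\ge\sup_{a\in\cA}f(a,b)$, and the two sides have the same
mean. After deleting a null set they are equal for all $b$ in a countable
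set $\cB_0$. We take $\cB_0=\cB$ if $\cB$ is finite, and otherwise let
$\cB_0$ contain a level at or below each level of $\cB$. If $B$ blocks in
the restriction, it does so at a level in $\cB_0$, and so it blocks in the
extended model. This implication is trivial if $A$ has no limit levels.
The same argument applies to blocking by $A$. Restriction cannot create
relevance either, so it creates no interference.
\end{proof}

Two devices recur in the proofs.

\newpar{\bf Contrasts.} Let $T\le1$ be a bounded function of the context,
and suppose that a property holds whenever $T>0$. Then it holds on an
event of probability $P(T>0)\ge\E T$. Taking a countable union of such
events proves (i) for the supremum of any family of such means.

\newpar{\bf Layers.} Let $e:\cA\times\cB\to[0,\Lambda]$. The \emph{layers
of $e$ up to height $\Lambda$} are the contexts $t\in[0,\Lambda)$,
weighted by Lebesgue measure, with response $1\{e(a,b)>t\}$. The height is
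$\sup e$ unless specified. The layers contribute $e$ to the risk surface
and inherit any monotonicity of $e$. If $r$ is a sum of such functions
whose heights total at most 1, we obtain a model for $r$ by pooling their
layers and giving the remaining probability to $f\equiv0$.

\section{Testing coaction}\label{sec:test}

For $b\le b'$, with limit levels allowed, put
\[
\Delta(a;b,b')=r(a_+,b')-r(a_+,b)-r(a,b')+r(a,b).
\]
A \emph{path to $b$} consists of levels
$b_-=b_0\le b_1\le\dots\le b_k=b$ of $B$ and levels $a_1,\dots,a_k$ of
$A$. We think of its $i$th step as raising $B$ from $b_{i-1}$ to $b_i$
while $A$ is held at $a_i$. The path is a \emph{staircase} if
$a_1\ge\dots\ge a_k$.

\begin{theorem}\label{thm:main}
Let $A$ and $B$ have arbitrary ranges in $\mathbb R$ and non-decreasing
effects. Given the risk surface, the sharp bounds are
\begin{align}
L_B&=\sup_{\text{\rm paths to }b_+}\ \sum_{i=1}^k\Delta(a_i;b_{i-1},b_i),
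\label{eq:LB}\\
L_M&=\sup_{\text{\rm staircases to }b_+}\ \sum_{i=1}^k
\Delta(a_i;b_{i-1},b_i),\label{eq:LM}\\
L_W&=\max(L_A,L_B),\label{eq:LW}
\end{align}
where $L_A$ is given by \eqref{eq:LB} with the factors exchanged. In
particular, $B$ interferes with $A$ in every model if and only if
\eqref{eq:iff} holds for some $a\in\cA$ and $b<b'$ in $\cB$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:limit} we may treat the limit levels as ordinary levels.
In this proof $L_A,L_B,L_M$ denote the stated suprema.

\emph{Lower bounds.} The sum in \eqref{eq:LB} is the mean of
\[
T=f(a_+,b_+)-f(a_+,b_-)-\sum_{i=1}^k\{f(a_i,b_i)-f(a_i,b_{i-1})\}.
\]
Each summand is 0 or 1, so $T\le1$. If $T>0$, then $f(a_+,b_+)=1$,
$f(a_+,b_-)=0$, and every summand vanishes. In particular $B$ blocks. If
$A$ were irrelevant, the sum would telescope to 1. Hence $B$ interferes
with $A$.

Suppose in addition that the path is a staircase. We have $f(a_1,b_0)=0$.
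If $f(a_i,b_{i-1})=0$, then $f(a_i,b_i)=0$ because the $i$th summand
vanishes, and for $i<k$ monotonicity gives $f(a_{i+1},b_i)=0$. By
induction $f(a_k,b_+)=0$. So $A$ blocks too, and the interference is
mutual by Lemma~\ref{lem:basic}. This proves (i) for \eqref{eq:LB} and
\eqref{eq:LM}, and hence for \eqref{eq:LW}.

\emph{Attainment of $L_A$, $L_B$ and $L_W$.} Define the \emph{cost} of a
path to be $\sum_i\{r(a_i,b_i)-r(a_i,b_{i-1})\}$, and let $g(b)$ be the
infimum of the costs of paths to $b$. Then $g(b_-)=0$ and
\begin{equation}\label{eq:g}
L_B=r(a_+,b_+)-r(a_+,b_-)-g(b_+).
\end{equation}
For $b\le b'$ and every $a$,
\begin{equation}\label{eq:lip}
0\le g(b')-g(b)\le r(a,b')-r(a,b).
\end{equation}
For the first inequality, truncate a path to $b'$ by replacing each $b_i$
with $\min(b_i,b)$. For the second, append to a path to $b$ a step at
level $a$.

Define $h(a)$ in the same way with the factors exchanged, and put
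$e(a,b)=r(a,b)-g(b)-h(a)$. By \eqref{eq:lip} and its counterpart, $e$ is
non-decreasing in both arguments. It is non-negative because
$e(a_-,b_-)=r(a_-,b_-)$. The heights of $g$, $h$ and $e$ total
$r(a_+,b_+)\le1$, so their layers form a model for $r$.

In each layer of $g$ or $h$ one factor is irrelevant, so there is no
coaction. In layer $t$ of $e$, factor $B$ blocks only if
$t\ge e(a_+,b_-)$, and $e(a_+,b_-)=e(a_+,b_+)-L_B$ by \eqref{eq:g}.
Likewise $A$ blocks only if $t\ge e(a_+,b_+)-L_A$. The two kinds of
interference are thus confined to nested intervals of lengths $L_B$ and
$L_A$. This one model attains all three bounds.

\emph{Attainment of $L_M$.} Let $\varphi(a,b)$ be the infimum of the costs
of staircases to $b$ with $a_k\ge a$. Then $\varphi(a,b_-)=0$ and
\[
L_M=r(a_+,b_+)-r(a_+,b_-)-\varphi(a_-,b_+).
\]
Truncating and appending as before shows that \eqref{eq:lip} holds with
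$\varphi(a,\cdot)$ in place of $g$, for the same $a$. We claim that, for
$a\le a'$,
\begin{equation}\label{eq:lip2}
0\le\varphi(a',b)-\varphi(a,b)\le r(a',b)-r(a,b).
\end{equation}
The first inequality holds because fewer staircases are allowed for $a'$.
For the second, take a staircase to $b$ with $a_k\ge a$. If $a_k\ge a'$,
it is already allowed for $a'$. Otherwise let $j$ be the first index with
$a_j<a'$. Since $r(a_i,b_i)\ge r(a_{i+1},b_i)$, steps $j,\dots,k$ together
cost at least
\[
r(a_k,b)-r(a_j,b_{j-1})\ \ge\ r(a,b)-r(a',b_{j-1}).
\]
Replace them by a single step at level $a'$, which costs
$r(a',b)-r(a',b_{j-1})$. The new staircase is allowed for $a'$, and the
cost has risen by at most $r(a',b)-r(a,b)$. This proves \eqref{eq:lip2}.

It follows that $\varphi$ and $\psi=r-\varphi$ are non-decreasing and
non-negative. Their heights total $r(a_+,b_+)$, so their layers form a
model for $r$. In layer $t$ of $\varphi$, factor $A$ blocks only if
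$t\ge\varphi(a_-,b_+)$. In layer $t$ of $\psi$, factor $B$ blocks only if
$t\ge\psi(a_+,b_-)=r(a_+,b_-)$. Mutual interference is therefore confined
to an event of probability
\[
\{\varphi(a_+,b_+)-\varphi(a_-,b_+)\}+\{\psi(a_+,b_+)-r(a_+,b_-)\}=L_M.
\]

\emph{The criterion.} Steps at level $a_+$ contribute zero to
\eqref{eq:LB}. So $L_B>0$ exactly when some $\Delta(a;b,b')$ is positive.
If all these contrasts are non-positive at ordinary levels, they remain so
at limit levels, as we see by taking limits first in $b,b'$ and then in
$a$.
\end{proof}

\newpar{\bf Remark 1:} The bounds are easy to compute. If $B$ has finitely
many levels $b_0<\dots<b_k$, splitting the steps of a path gives
\[
L_B=\sum_{j=1}^k\sup_a\Delta(a;b_{j-1},b_j),\qquad
\varphi(a,b_j)=\inf_{a'\ge a}\{\varphi(a',b_{j-1})+r(a',b_j)-r(a',b_{j-1})\}.
\]
If $r$ is continuously differentiable on $[0,1]^2$, Riemann sums give
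\[
L_B=\int_0^1\Big\{\frac{\partial r}{\partial b}(1,b)
-\min_a\frac{\partial r}{\partial b}(a,b)\Big\}\,\mathrm{d}b .
\]

\newpar{\bf Remark 2:} As in \cite{BD}, the direction of a monotonic
effect need not be known in advance. It can be read from $r$, unless $r$
does not depend on that factor. In that case the layers of $r$ show that
all four bounds are zero.

\section{Observational data and incomplete designs}\label{sec:obs}

In this section both effects are non-decreasing. Observational data
determine $r$ only almost everywhere, whereas blocking may depend on a
single level. We first show that this causes no difficulty when all
configurations can occur.

\begin{corollary}\label{cor:density}
Let each range be a finite set or an open interval. Let $(A,B)$ have a
positive density with respect to the corresponding product of counting and
Lebesgue measures. Define $r^\circ(a,b)$ to be the essential supremum of
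$P(Y=1\mid A,B)$ on the event $\{A\le a,B\le b\}$. The sharp bounds over
all models that generate the observed law of $(A,B,Y)$ are those of
Theorem~\ref{thm:main}, computed from $r^\circ$.
\end{corollary}

\begin{proof}
For a non-decreasing function $e$, let $e^\circ$ be its limit as the
continuous coordinates approach their values from strictly below. If $r$
is the surface of any model that generates the law, positivity of the
density shows that this notation agrees with the definition of $r^\circ$.
Along a line on which the continuous coordinates increase together, $r$ is
monotone and has countably many jumps. Hence $r^\circ=r$ almost
everywhere, and every model for $r^\circ$ generates the law. This gives
(ii).

If $f$ generates the law, then $f^\circ$ is a model for $r^\circ$. A
factor relevant for $f^\circ$ is relevant for $f$. If
$f^\circ(\cdot,b)\equiv0$, then $f(\cdot,b')\equiv0$, where $b'=b$ for
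categorical $B$ and $b'$ is any smaller level for continuous $B$. Here we
use that an open interval has no end points. The same holds for $A$. So
interference for $f^\circ$ implies interference for $f$ in the same
context, which gives (i).
\end{proof}

Now suppose that $r$ is known only on an arbitrary non-empty set
$D\subseteq\cA\times\cB$. Write points as $x=(x_A,x_B)$ and order them
coordinatewise. No limit levels are used here. A \emph{rise} is either
\begin{itemize}
\item a pair $x\le y$ in $D$, with cost $r(y)-r(x)$ and span $(x_B,y_B]$;
or
\item a single point $y\in D$, with cost $r(y)$ and span $(-\infty,y_B]$.
\end{itemize}
Let $\kappa(b,b')$ be the infimum of the total cost of finitely many rises
whose spans cover $(b,b']$, with $\kappa(b,b')=0$ if $b'\le b$. Put
\[
N(b)=\sup_{z\in D}\{r(z)-\kappa(b,z_B)\},\qquad
H(a,b)=\sup_{w\in D,\ w\ge(a,b)}\{N(w_B)-r(w)\},
\]
where an empty supremum is zero.

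\begin{theorem}\label{thm:design}
Over all models with non-decreasing effects whose risk surface equals $r$
on $D$, the sharp bound for ``$B$ interferes with $A$'' is
\[
L_B(D)=\sup_{b\in\cB}\ \inf_{a\in\cA}H(a,b).
\]
\end{theorem}

\begin{proof}
\emph{Lower bound.} Take $z,w\in D$ and finitely many rises covering
$(w_B,z_B]$. Let $T$ be $f(z)-f(w)$ minus the total cost of the rises,
computed with $f$ in place of $r$. Then $T\le1$. If $T>0$, then $f(z)=1$,
$f(w)=0$, and every rise costs zero.

In that case $A$ is relevant. Otherwise $f$ would be a non-decreasing
function of $b$ alone. Among $z_B$ and the finite end points of the spans,
let $b^*$ be the least level at which $f=1$. Then $b^*\in(w_B,z_B]$, so it
lies in a span. The function $f$ is 1 at the upper end of this span, and 0
at the lower end if that is finite. This rise costs 1, a contradiction.

Fix $b$, and take levels $a_1\le a_2\le\cdots$ that eventually reach or
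exceed each level of $\cA$. By the above there are events $E_n$, with
$P(E_n)\ge H(a_n,b)-1/n$, on which $A$ is relevant and $f(a_n,b)=0$. If
infinitely many $E_n$ occur, then $f(\cdot,b)\equiv0$, so $B$ interferes
with $A$. This has probability at least
$\limsup_nP(E_n)\ge\inf_aH(a,b)$. Taking the supremum over $b$ proves (i).

\emph{Attainment.} The function $N$ is non-decreasing, has values in
$[0,1]$, and satisfies $N(y_B)\ge r(y)$ for $y\in D$. Adding one rise to a
cover of $(y_B,z_B]$ gives, for $x\le y$ in $D$ and $b\in\cB$,
\[
N(y_B)-N(x_B)\le r(y)-r(x),\qquad N(y_B)-N(b)\le r(y).
\]
Let $\Lambda=\inf_bN(b)$. These inequalities show that
$w\mapsto N(w_B)-r(w)$ is non-increasing on $D$, with values in
$[0,\Lambda]$. Hence $H$ is a non-increasing extension of it to
$\cA\times\cB$, also with values in $[0,\Lambda]$, and
\[
r(a,b)=\{N(b)-\Lambda\}+\{\Lambda-H(a,b)\}\qquad\text{on }D.
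\]
Pool the layers of the first term up to height $1-\Lambda$ and those of
the second up to height $\Lambda$. In the former, $A$ is irrelevant. In
layer $t$ of the latter, $B$ blocks only if
$t\ge\Lambda-\inf_aH(a,b)$ for some $b$, and hence only if
$t\ge\Lambda-L_B(D)$.
\end{proof}

\begin{corollary}\label{cor:any}
Let $(A,B)$ have any distribution, and let $r$ be a non-decreasing version
of $P(Y=1\mid A,B)$. Over all models with non-decreasing effects that
generate the observed law, the sharp bound for ``$B$ interferes with $A$''
is the minimum of $L_B(D)$ over Borel sets $D$ of probability one.
\end{corollary}

\begin{proof}
Shrinking $D$ enlarges the class of models in Theorem~\ref{thm:design}, so
it cannot increase $L_B(D)$. The minimum is therefore attained at the
intersection of a minimizing sequence. A model generates the observed law
exactly when its surface equals $r$ on some such $D$.
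\end{proof}

\section{Dichotomized factors}\label{sec:dich}

We now return to the setting of \eqref{eq:excess}. Let
$\alpha=\{a:a>\tau_A\}$ and $\beta=\{b:b>\tau_B\}$, and use the same
symbols for the indicators of $A\in\alpha$ and $B\in\beta$. Suppose that
all four cells have positive probability, and put
$R_{ij}=P(Y=1\mid\alpha=i,\beta=j)$. Write $x^+=\max(x,0)$.

For a non-decreasing effect, the $\alpha$-insensitivity of \cite{BD} means
that $f(a,b,u)$ does not vary with $a$ on $\alpha$. We ask this only on an
upper segment $\alpha'\subseteq\alpha$. If $\alpha'$ is the top category
of a categorical factor, it is no assumption at all.

\begin{theorem}\label{thm:dich}
Assume Conditions 1--4 and non-decreasing effects. Let $f$ not vary with
$a$ on $\alpha'$, and let $p=P(A\in\alpha'\mid A\in\alpha)>0$. Given only
the law of $(A,B)$ and the four risks $R_{ij}$, the sharp bound for ``$B$
interferes with $A$'' is
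\begin{equation}\label{eq:dich}
\Big(R_{11}-R_{01}-\frac{R_{10}-R_{00}}{p}\Big)^{+}.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Lower bound.} In a fixed context put
\begin{gather*}
\delta(b)=\E\{f(A,b)\mid\alpha=1\}-\E\{f(A,b)\mid\alpha=0\}\in[0,1],\\
T=\E\{\delta(B)\mid\beta=1\}-p^{-1}\E\{\delta(B)\mid\beta=0\}\le1 .
\end{gather*}
By Conditions 3 and 4, the mean of $T$ over contexts is the expression in
parentheses in \eqref{eq:dich}. If $A$ is irrelevant, then $T=0$.

Suppose that $B$ does not block, so that $f=1$ on $\alpha'\times\cB$, and
let $b<b'$. If $f(\cdot,b)$ vanishes outside $\alpha$, then
$\delta(b)\ge p\ge p\,\delta(b')$. Otherwise $f(\cdot,b)$ and
$f(\cdot,b')$ both equal 1 on $\alpha$, and
$\delta(b)\ge\delta(b')\ge p\,\delta(b')$. Averaging gives $T\le0$. So
$T>0$ implies that $B$ interferes with $A$.

\emph{Attainment.} By monotonicity and independence, $R_{ij}$ is
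non-decreasing in $i$ and $j$. Let $x=R_{10}-R_{00}$ and
$y=R_{11}-R_{01}$. Give probability $R_{00}$ to $f\equiv1$ and $1-R_{11}$
to $f\equiv0$.

If $x>y$, give probabilities $x-y$, $y$ and $R_{11}-R_{10}$ to the
responses $\alpha\vee\beta$, $\alpha$ and $\beta$. If $x\le y$, give
probability $R_{01}-R_{00}$ to $\beta$. It then remains to add
$(0,0,x,y)$ to $(R_{00},R_{01},R_{10},R_{11})$, using total probability
$y$. The responses
\[
\alpha,\qquad\alpha'\vee(\alpha\wedge\beta),\qquad\alpha\wedge\beta
\]
have risk vectors $(0,0,1,1)$, $(0,0,p,1)$ and $(0,0,0,1)$. If $x\ge py$,
a mixture of the first two suffices. If $x<py$, use the last two with
probabilities $x/p$ and $y-x/p$. All the responses used satisfy the
hypotheses, and $B$ interferes with $A$ only in $\alpha\wedge\beta$.
\end{proof}

\newpar{\bf Remark 3:} Theorem~\ref{thm:dich} contains
\cite[Theorem 6.1]{BD}. Under the hypotheses of that theorem,
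\eqref{eq:excess} forces both monotonic effects to be non-decreasing, and
we may take $p=1$. The bound is then
$R_{11}-R_{10}-R_{01}+R_{00}$, which exceeds the left side of
\eqref{eq:excess} by $R_{00}$.

\newpar{\bf Remark 4:} If $A$ has a continuous distribution and no
insensitivity is assumed, the construction can be run with arbitrarily
small $p$. Every non-decreasing table with $R_{10}>R_{00}$ is then
compatible with $B$ never interfering with $A$. To remove insensitivity
for a continuous factor one must therefore go beyond the four risks, as
Theorem~\ref{thm:main} does.

\section{Testing coaction without monotonicity}\label{sec:nonmon}

We next drop monotonicity for one categorical factor, and then for both.
The constructions use the following fact.

\begin{lemma}\label{lem:cover}
Let $p_1,\dots,p_n\ge0$, let $0\le\lambda\le\sum_ip_i$, and let
$\Lambda_i\ge\max(\lambda,p_i)$. There are sets
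$S_i\subseteq[0,\Lambda_i)$ of measure $p_i$, each a finite union of
intervals, that together cover $[0,\lambda)$.
\end{lemma}

\begin{proof}
Split $[0,\lambda)$ into intervals with lengths proportional to the $p_i$,
and enlarge each to the required measure.
\end{proof}

Suppose first that $A$ has a non-decreasing effect and that $\cB$ is
finite. Put
\begin{gather*}
l_b=r(a_-,b),\qquad m_b=r(a_+,b),\qquad d_b=m_b-l_b,\\
s=\sum_bl_b,\qquad m_*=\min_bm_b,\qquad m^*=\max_bm_b .
\end{gather*}
Let $K$ be the infimum of $\sum_i\{r(a_i,b_i)-r(a_{i-1},b_i)\}$ over all
$a_-=a_0\le\dots\le a_k=a_+$ and all $b_1,\dots,b_k\in\cB$.

\begin{theorem}\label{thm:one}
If the effect of $A$ is non-decreasing, $\cB$ is finite, and nothing is
assumed about the effect of $B$, the sharp bounds are
\begin{gather*}
L_B=\big(\max_bd_b-m_*\big)^+,\qquad L_A=(m^*-s-K)^+,\qquad
L_M=\big(m^*-s-\min_bd_b\big)^+,\\
L_W=\max\Big\{L_B,\ \max_{\emptyset\ne J\subseteq\cB}
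\frac{\sum_{b\in J}m_b-(|J|-1)m_*-s-K}{|J|}\Big\}.
\end{gather*}
\end{theorem}

\begin{proof}
We use Lemma~\ref{lem:limit}, and let $L_A,L_B,L_M,L_W$ denote the stated
expressions. In a given context call level $b$ \emph{on} if
$f(\cdot,b)\equiv1$, \emph{off} if $f(\cdot,b)\equiv0$, and
\emph{switching} otherwise. Then $B$ blocks exactly when some level is
off, $A$ blocks exactly when no level is on, and $A$ is relevant exactly
when some level is switching.

\emph{Lower bounds.} Write $F_b=f(a_+,b)$, $G_b=f(a_-,b)$ and
$S=\sum_bG_b$. Let $Q\ge0$ be one of the sums defining $K$, with $f$ in
place of $r$. If $B$ is irrelevant, then $Q=F_b-G_b$. The contrasts
\[
F_{b'}-G_{b'}-F_b,\qquad F_{b'}-S-Q,\qquad F_{b'}-S-(F_b-G_b)
\]
are at most 1. If the first is positive, $b'$ is switching and $b$ is off.
If the second is positive, no level is on, $b'$ is switching and $Q=0$, so
$B$ is relevant. If the third is positive, no level is on, $b'$ is
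switching and $b$ is off. Optimizing their means gives (i) for $L_B$,
$L_A$ and $L_M$.

For weak coaction take
$T=|J|^{-1}\{\sum_{b'\in J}F_{b'}-(|J|-1)F_b-S-Q\}\le1$. If $A$ is
irrelevant, then $\sum_JF_{b'}\le S$. If $B$ is irrelevant, then
$|J|\,T=G_b-S$. If neither factor blocks, then every $F_b=1$ and $S\ge1$.
In each case $T\le0$, and Lemma~\ref{lem:basic} gives (i) for $L_W$.

\emph{A reduction.} The construction of $h$ in the proof of
Theorem~\ref{thm:main} uses monotonicity in $a$ only. It gives $h(a_-)=0$
and $h(a_+)=K$, with $h$ and $r-h$ non-decreasing in $a$. The layers of
$h$ have total probability $K$ and show no coaction. It remains to realize
$r-h$ on the interval $[0,1-K)$. Put $d'_b=d_b-K$ and $m'_b=m_b-K$. For
each $b$ it suffices to choose disjoint sets, of measures $l_b$ and
$d'_b$, on which $b$ is on and switching respectively. The switching set
is then filled with the layers of $r(\cdot,b)-h-l_b$, and $b$ is off
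outside the two sets.

\emph{Attainment of $L_A$ and $L_M$.} Let $0\le d\le\min_bd'_b$. Make all
levels switching on an interval of length $d$. Take a disjoint interval
$I$ of length $m^*-K-d$. By Lemma~\ref{lem:cover}, choose the on-sets
inside $I$ so that they cover a part of measure $\min(s,|I|)$. Place the
rest of each switching set in $I$ too, which is possible because
$l_b+d'_b-d\le|I|$. Outside the two intervals $f\equiv0$. With $d=0$,
interference of $A$ with $B$ is confined to the uncovered part of $I$,
whose measure is at most $L_A$. With $d=\min_bd'_b$, mutual interference
is confined to that part, whose measure is now at most $L_M$.

\emph{Attainment of $L_B$ and $L_W$.} Let
$\max_bd'_b\le\Lambda\le m^*-K$, and put
\[
y_b=l_b-(m'_b-\Lambda)^+\ge0,\qquad
\lambda=\min\Big(\Lambda,\ m_*-K,\ \sum_by_b\Big).
\]
Let $b$ be off on $[m'_b,1-K)$. Let it be on throughout
$[\Lambda,m'_b)$, and on a subset of $[0,\min(\Lambda,m'_b))$ of measure
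$y_b$. By Lemma~\ref{lem:cover} these subsets can be chosen to cover
$[0,\lambda)$. Elsewhere $b$ is switching, on a set of measure $d'_b$.
From $\Lambda$ onwards $A$ is irrelevant. Below $m_*-K$, factor $B$ does
not block. Below $\lambda$, neither factor blocks. The choice
$\Lambda=\max_bd'_b$ therefore attains $L_B$.

For $L_W$ choose $\Lambda=\min(m_*+L_W,m^*)-K$, which is allowed because
$L_W\ge L_B$. Coaction is confined to $[\lambda,\Lambda)$, and
$\Lambda-(m_*-K)\le L_W$. It remains to check that
$\Lambda-\sum_by_b\le L_W$. If $\Lambda=m^*-K$, the left side is
$m^*-K-s$, which is one of the terms with $|J|=1$. Otherwise
$J=\{b:m_b>m_*+L_W\}$ is non-empty, and
\[
\Lambda-\sum_by_b
=L_W+\Big\{\sum_{b\in J}m_b-(|J|-1)m_*-s-K-|J|L_W\Big\}\le L_W.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:none}
Let $\cA$ and $\cB$ be finite, and assume no monotonicity. The sharp
bounds are
\begin{align*}
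L_B&=\Big(\max_{a,a',b}\{r(a,b)-r(a',b)\}-\min_b\sum_ar(a,b)\Big)^+,\\
L_M&=\Big(\max_{a,b}r(a,b)-\min_{x,y}\sum_{a,b}r(a,b)\max(x_a,y_b)\Big)^+,
\end{align*}
and symmetrically for $L_A$. Here $x$ and $y$ range over probability
vectors on $\cA$ and $\cB$. The bound $L_W$ is the least $\tau\ge0$ for
which there exist $\lambda\ge0$ and functions $g(b)\ge0$, $h(a)\ge0$ such
that, with $e=r-g-h$,
\begin{equation}\label{eq:lp}
\begin{gathered}
0\le e\le\lambda+\tau,\qquad\max g+\max h+\lambda+\tau\le1,\\
\text{every row and column sum of $e$ is at least $\lambda$.}
\end{gathered}
\end{equation}
\end{theorem}

\begin{proof}
\emph{Interference.} The contrast
$f(a,b)-f(a',b)-\sum_{a''}f(a'',\hat b)$ is at most 1. It is positive only
if $A$ is relevant and $B$ blocks at $\hat b$. This gives (i).

For (ii), let $\Lambda=\max_{a,a',b}\{r(a,b)-r(a',b)\}$,
$g(b)=(\max_ar(a,b)-\Lambda)^+$ and $e=r-g$. Then $g\le1-\Lambda$ and
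$0\le e\le\Lambda$. For each $b$, either $e(\cdot,b)=r(\cdot,b)$ or
$e(\cdot,b)$ takes the value $\Lambda$. In both cases
$\sum_ae(a,b)\ge\lambda:=\min\{\Lambda,\min_{b'}\sum_ar(a,b')\}$. For each
$b$, Lemma~\ref{lem:cover} gives subsets of $[0,\Lambda)$ with measures
$e(a,b)$, $a\in\cA$, that cover $[0,\lambda)$. Let $f(a,b)$ be their
indicators, and add the layers of $g$. Interference of $B$ with $A$ is
confined to $[\lambda,\Lambda)$.

\emph{Mutual interference.} The contrast
$f(a',b')-\sum_{a,b}f(a,b)\max(x_a,y_b)$ is at most 1. If either factor
fails to block, the sum is at least 1. So a positive value implies mutual
interference, which gives (i).

For (ii), let $M=\max r$ and let $\omega$ be the minimum over $x,y$.
Consider maximizing $\lambda_1+\lambda_2$ over non-negative numbers
$\lambda_1,\lambda_2$ and non-negative tables $s_1,s_2$, subject to
\[
s_1+s_2\le r,\qquad\sum_bs_1(a,b)\ge\lambda_1\ \text{ for all }a,\qquad
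\sum_as_2(a,b)\ge\lambda_2\ \text{ for all }b .
\]
The dual linear programme minimizes $\sum r(a,b)w(a,b)$ subject to
$w(a,b)\ge\max(x_a,y_b)$, where $x,y\ge0$ each have sum at least 1. The
common value is thus $\omega$. Scale an optimal solution so that
$\lambda_1+\lambda_2=\min(\omega,M)$, and reduce $s_1,s_2$ until the sum
constraints are equalities.

For each $a$, partition $[0,\lambda_1)$ into sets of measures $s_1(a,b)$.
For each $b$, partition $[\lambda_1,\lambda_1+\lambda_2)$ into sets of
measures $s_2(a,b)$. Enlarge the union of the two sets labelled $(a,b)$,
within $[0,M)$, to measure $r(a,b)$, and let $f(a,b)$ be its indicator on
$[0,1)$. Then $A$ does not block on the first interval, $B$ does not block
on the second, and $f\equiv0$ from $M$ onwards. What remains has measure
$(M-\omega)^+$.

\emph{Weak coaction.} By Lemma~\ref{lem:basic}, the contexts of any model
can be partitioned into four classes, in which respectively $A$ is
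irrelevant, $B$ is irrelevant, neither factor blocks, and there is weak
coaction. Let $g$ and $h$ be the contributions of the first two classes to
$r$, and let $\lambda$ and $\tau$ be the probabilities of the last two.
These satisfy \eqref{eq:lp}, which gives (i).

Conversely, take a solution of \eqref{eq:lp}. Every row and column sum of
$\min(e,\lambda)$ is still at least $\lambda$. The polytope of tables with
entries in $[0,1]$ and all row and column sums at least 1 has integer
vertices, because the incidence matrix of a bipartite graph is totally
unimodular \cite[Chapter 19]{Schrijver}. Hence $\min(e,\lambda)$ is
realized by contexts of total probability $\lambda$ in which neither
factor blocks. Add the layers of $g$ and $h$, and those of $(e-\lambda)^+$
up to height $\tau$. Only the last can show coaction.
\end{proof}

\newpar{\bf Remark 5:} If $\cA$ is an interval and the effect of $A$ is
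unrestricted, no risk surface implies that $B$ interferes with $A$. Add to
the context a level $a^*$ with a continuous distribution, and reset
$f(a^*,\cdot)$ to 1. The surface is unchanged, and $B$ never blocks.

\section{Examples}

\noindent{\bf Example (Continuous):} Let
$r(a,b)=\theta_0+\theta_1a+\theta_2b+\gamma ab$ on $[0,1]^2$, with
positive coefficients summing to at most 1, and assume non-decreasing
effects. Insensitivity fails at every threshold, so the theorem of
\cite{BD} does not apply. Here $\Delta(a;b,b')=\gamma(1-a)(b'-b)$, and
Theorem~\ref{thm:main} gives $L_A=L_B=L_W=L_M=\gamma$.

\newpar{\bf Example (Staircase):} On $\{0,1,2\}^2$ let
$r(a,b)=(a+b)/10$, except that $r(1,1)=1/10$, and assume non-decreasing
effects. No $2\times2$ subtable containing the top corner is
superadditive, since every $\Delta(a;b,2)$ is $0$ or $-1/10$. Yet the
staircase with $a_1=1$ and $a_2=0$ gives
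$\Delta(1;0,1)+\Delta(0;1,2)=1/10$. At least a tenth of the contexts show
mutual interference.

\newpar{\bf Example (Strong but not mutual):} On the same grid, give
probability $1/2$ to each of the responses
\[
(A=2)\vee(A\ge1\wedge B\ge1)\qquad\text{and}\qquad
(B=2)\vee(A\ge1\wedge B\ge1).
\]
Neither shows mutual interference, so $L_M=0$. However
$\Delta(0;0,1)=1/2$, and the surface is symmetric. Under monotonicity it
therefore implies strong coaction.

\newpar{\bf Example (Coaction of unknown direction):} On $\{1,2,3\}^2$,
with no monotonicity assumed, let
\[
r=\frac14\begin{pmatrix}2&1&1\\1&1&0\\1&0&0\end{pmatrix}.
\]
Theorem~\ref{thm:none} gives $L_A=L_B=0$. The contrast
$\frac12\{f(1,1)+f(2,2)-\sum_bf(3,b)-\sum_af(a,3)\}$ is at most 1, and is
non-positive if a factor is irrelevant or neither blocks. Its mean is
$1/8$, so $L_W\ge1/8$. Weak coaction is implied although neither direction
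is. Thus \eqref{eq:LW} fails without monotonicity.

\section{Relations with previous work}

For binary factors, the excess risk condition \eqref{eq:excess} and, under
monotonicity, superadditivity are the conditions for sufficient cause
interaction of VanderWeele and Robins \cite{VR}. That a single positive
contrast in \eqref{eq:iff} suffices is their argument, applied to a
$2\times2$ subtable. Theorem~\ref{thm:main} adds the converse and the
exact minimum probabilities, for arbitrary ranges. The sufficient cause
theory has been extended to factors with three levels \cite{V3}, to
dichotomized continuous factors \cite{VCA}, and to many binary factors
\cite{VRich}. For two binary factors, the formula for $L_B$ in
Theorem~\ref{thm:none} reduces, up to relabelling, to the epistasis
contrast $R_{11}-R_{10}-R_{01}-R_{00}$ of \cite{Vepi}. We have followed
the formal definition of interference in \cite{BD}. Under it the two
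parity responses do not interfere, although an example there counts them.

\newpar In later work, Berzuini and Dawid \cite{BD16} drop determinism and
use superadditivity of dichotomized risks without insensitivity. Their
conclusion there is a local one. In the deterministic case it says that
some $2\times2$ subtable of $f$ is a conjunction. This does not imply
interference, as the response $1\{a+b\ge2\}$ on $\{0,1,2\}^2$ shows.
Ramsahai \cite{Ram} connects patterns of interdependence with convex
polytopes. Sj\"olander et al.\ \cite{Sjo} bound, for categorical factors,
the proportion of subjects in whom the effect of one factor depends on the
level of the other. That property also does not require blocking.

\newpar Our tools are classical. Bounding a causal quantity by optimizing
over response types follows Balke and Pearl \cite{BP}; in our problem the
types are exponentially many, or infinitely many for continuous factors.
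The representation of a monotone function by its layers is standard (see,
for example, \cite{YY}). The functions $g$, $\varphi$ and $N$ are shortest
path potentials of the kind familiar from network optimization.

\section{Discussion}

Under monotonicity and the first three core conditions, we have determined
for every observational law whether it implies interference in a given
direction, and hence whether it implies strong coaction. A zero bound does
not show that interference is absent. It shows that a model without
interference fits equally well, so that any further conclusion must rest
on substantive knowledge about the context variables.

\newpar Some limits remain. For incomplete designs we have treated only
interference under monotonicity. With no monotonicity, the bound for weak
coaction is the value of a linear programme with $O(|\cA|+|\cB|)$
variables, and we have no closed form for it. Finally, all the results
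concern population risks. Since the bounds involve suprema, and risks at
the top of a range, their estimation from finite samples needs separate
study.

\end{document}
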